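\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{youngtab}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\one}{{\bf 1}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

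\title{An integral formula for products of Young symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raicu showed that the product of the Young symmetrizers of a tableau $T$ and of a subtableau $S$ equals the first symmetrizer times a rational combination of permutations with prescribed support and signs. He conjectured that integer coefficients suffice. We prove this conjecture, keeping the signs and shrinking the support. Moreover, the coefficients can be taken divisible by every integer that divides the product, which is best possible. We also give an explicit integral formula for every pair $S\subset T$, extending Raicu's formula for one box. As consequences, we obtain an integral expansion when $S$ is not a subtableau, and we determine the rings over which Raicu's theorem on ideals in the generic tensor algebra holds.
\end{abstract}

\maketitle

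\section{Introduction}\label{sec:intro}

This paper is about the product of the Young symmetrizer of a tableau with that of a subtableau, computed over the integers. Raicu \cite{Rai14} expanded this product over $\QQ$ and used the expansion to study ideals in the generic tensor algebra. These ideals encode the equations of varieties of tensors. He conjectured that the expansion can be made integral, and proved this, by means of an explicit formula, when the two tableaux differ by one box. We prove the conjecture in an optimal form, and we extend the explicit formula to all subtableaux.

We first fix some notation, referring to Section~\ref{sec:prelim} for details. Let $T$ be a Young tableau of shape $\lambda\vdash n$ with entries $[n]=\{1,\dots,n\}$, and let $S$ be its subtableau of shape $\mu\subset\lambda$. We write $\mfc(T),\mfc(S)\in\ZZ[\Sy_n]$ for their Young symmetrizers, and $\alpha_\mu$ for the product of the hook lengths of $\mu$. Let $L(T;S)$ consist of the identity $\one$ together with the permutations that move at least one entry of $S$, and send each entry of $S$ that they move to a column of $T$ strictly to its left. By \cite[Theorem~1.1]{Rai14}, there are $m_\sigma\in\QQ$, for $\sigma\in L(T;S)$, such that
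\begin{equation}\label{eq:main}
\mfc(T)\cdot\mfc(S)=\mfc(T)\cdot\sum_\sigma m_\sigma\cdot\sigma,\qquad m_\one=\alpha_\mu,\qquad \sgn(\sigma)\cdot m_\sigma\geq 0.
\end{equation}
The conjecture, stated in the discussion following that theorem, is that such an identity holds with integer coefficients.

Let $L^+(T;S)$ be the set of $\sigma\in\Sy_n$ such that
\begin{itemize}
\item each entry of $S$ is fixed by $\sigma$ or sent to a column strictly to its left, and
\item each other entry of $T$ is fixed by $\sigma$ or sent to a column strictly to its right.
\end{itemize}
An element of $L^+(T;S)$ that fixes the entries of $S$ is the identity, so $L^+(T;S)\subset L(T;S)$. We write $g(T;S)$ for the greatest common divisor of the coefficients of $\mfc(T)\cdot\mfc(S)\in\ZZ[\Sy_n]$.

\begin{theorem}\label{thm:main}
For every Young tableau $T$ and every subtableau $S$, there exist integers $m_\sigma$, indexed by $\sigma\in L^+(T;S)$ and all divisible by $g(T;S)$, for which the three conditions in \eqref{eq:main} hold.
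\end{theorem}

The divisibility cannot be improved, since a common divisor of the $m_\sigma$ divides every coefficient of $\mfc(T)\cdot\mfc(S)$. In other words, a positive rational multiple of the product has an integral expansion with the prescribed support and signs as soon as it lies in $\ZZ[\Sy_n]$. If $S$ is fixed and $T$ varies, the largest integer that can always be factored out is the greatest common divisor $g_\mu$ of the entries of the Gram matrix of the Specht module of shape $\mu$ (Lemma~\ref{lem:gram}). We do not give a closed formula for $g(T;S)$.

Our second result describes explicit integers satisfying \eqref{eq:main}. For disjoint sets $N,B\subset[n]$ and $s\geq 0$, let
\[
M_s(N,B)=\sum (a_1,b_1)\cdots(a_s,b_s)
\]
be the sum of all the permutations that are products of $s$ disjoint transpositions $(a_i,b_i)$ with $a_i\in N$ and $b_i\in B$. In particular $M_0(N,B)=\one$. We write $(z)_s=z(z+1)\cdots(z+s-1)$. For a rational function $f(z)$, we write $\lfloor f\rfloor$ for its \defi{polynomial part}, the unique polynomial such that $f-\lfloor f\rfloor$ vanishes at infinity.

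Fix a column $1\leq v\leq\lambda_1$, and let $N_v$ be the set of entries in column $v$ of $T$ that are not in $S$. As in \cite{Rai14}, group the columns of $S$ strictly to the right of column $v$ into \defi{blocks} $B_1,\dots,B_m$ of columns of equal height. Let $h_1>\dots>h_m$ be these heights. Set $h_{m+1}=0$ and $d_i=h_i-h_{i+1}$, and let $r_i$ be the length of the hook of $\mu$ centered at $(h_i,v)$. For $\ul s=(s_1,\dots,s_m)$ with $0\leq s_i\leq h_i$, define polynomials $P_{m+1},\dots,P_1$ and a weight $w_v(\ul s)$ by
\begin{equation}\label{eq:weights}
P_{m+1}=1,\qquad P_i=\left\lfloor\frac{(z+r_i)_{d_i}}{(z+r_i)_{s_i}}\cdot P_{i+1}\right\rfloor,\qquad w_v(\ul s)=(\mu'_v-h_1)!\cdot P_1(0),
\end{equation}
where $\mu'_v$ is the height of column $v$ of $\mu$. Finally, let
\begin{equation}\label{eq:Phi}
\Phi_v=\sum_{\ul s}(-1)^{s_1+\dots+s_m}\cdot w_v(\ul s)\cdot M_{s_1}(N_v,B_1)\cdots M_{s_m}(N_v,B_m).
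\end{equation}
When $m=0$ this means $\Phi_v=\mu'_v!$.

\begin{theorem}\label{thm:formula}
The weights $w_v(\ul s)$ are non-negative integers, and
\begin{equation}\label{eq:formula}
\mfc(T)\cdot\mfc(S)=\mfc(T)\cdot\Phi_{\lambda_1}\cdots\Phi_2\cdot\Phi_1.
\end{equation}
The coefficients $m_\sigma$ of $\Phi_{\lambda_1}\cdots\Phi_1$ are integers, vanish outside $L^+(T;S)$, and satisfy \eqref{eq:main}.
\end{theorem}

\begin{example}\label{ex:formula}
Take $\lambda=(3,2,1,1)$, $\mu=(3,2)$, and
\[
\Yvcentermath1 T=\young(123,45,6,7),\qquad S=\young(123,45).
\]
Then $\Phi_3=1$ and $\Phi_2=3$. For $v=1$ we have $N_1=\{6,7\}$, $B_1=\{2,5\}$, $B_2=\{3\}$, $d_1=d_2=1$, $r_1=2$ and $r_2=4$. With $x_1=(6,2)+(6,5)+(7,2)+(7,5)$ and $x_2=(6,3)+(7,3)$, formula \eqref{eq:formula} reads
\[
\mfc(T)\cdot\mfc(S)=3\cdot\mfc(T)\cdot\big(8-4x_1-2x_2+x_1x_2+(6,2)(7,5)+(6,5)(7,2)\big).
\]
The last two terms come from $\ul s=(2,0)$, where $P_1=\lfloor(z+4)/(z+3)\rfloor=1$. For $\ul s=(2,1)$ we get $P_1=\lfloor 1/(z+3)\rfloor=0$. By comparison, the induction in \cite[Section~5]{Rai14} gives the transposition $(7,3)$ the coefficient $-24/5$.
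\end{example}

\begin{remark}\label{rem:onebox}
The hook lengths of $\mu$ in column $v$ are $1,\dots,\mu'_v-h_1$, together with $r_i,\dots,r_i+d_i-1$ for $i=1,\dots,m$. Hence $w_v(\ul 0)$ is their product. If $s_i\leq d_i$ for all $i$, then the divisions in \eqref{eq:weights} are exact, and $w_v(\ul s)=w_v(\ul 0)/\prod_i(r_i)_{s_i}$. This covers all the terms that occur when $|N_v|\leq 1$. In particular, when $T$ and $S$ differ by one box, \eqref{eq:formula} is exactly \cite[Theorem~1.2]{Rai14}.
\end{remark}

The one-box formula is closely related to Olver's description of the Pieri maps \cite{Olv82}. For Pieri maps involving several boxes, Hunziker, Miller and Sepanski \cite{HMS} gave a non-iterative formula with rational coefficients. After conjugating the shapes and twisting by the sign, $\mfc(T)\cdot\mfc(S)/\alpha_\mu$ becomes one of the seminormal basis vectors studied by Fang, Lim and Tan \cite{FLT}, who obtained closed formulas for special shapes and upper bounds for the denominators; see also \cite{RH}. The linear factors used in Section~\ref{sec:proofformula} are the familiar ones from the fusion procedure \cite{Che86,NT98}. The compatibility of straightening with flag conditions (Lemma~\ref{lem:straighten}) is likewise familiar from the theory of flagged Schur modules; see for instance \cite{Tay01}. Our two main new steps are the passage to polynomial parts in \eqref{eq:weights}, and the rounding argument in Proposition~\ref{prop:round}.

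If one gives up the signs, then $S$ need not be a subtableau. We write $\col_T(a)$ for the index of the column of $T$ containing $a$.

\begin{theorem}\label{thm:arbitrary}
Let $T$ be a Young tableau with entries $[n]$, and let $S$ be any Young tableau with set of entries $A\subset[n]$. There are integers $m_\sigma$, all divisible by $g(T;S)$, such that $\mfc(T)\cdot\mfc(S)=\mfc(T)\cdot\sum_\sigma m_\sigma\cdot\sigma$, where $\sigma$ runs over the permutations satisfying
\[
\col_T(\sigma(b))\leq\col_S(b)\ \text{ for }b\in A,\qquad \col_T(\sigma(a))\geq\col_T(a)\ \text{ for }a\notin A.
\]
\end{theorem}

We end with an application to ideals. For a commutative ring $R$, the \defi{generic tensor algebra} over $R$ is $\bigoplus_{n\geq 0}R[\Sy_n]$, with the product induced by the inclusions $\Sy_n\times\Sy_{n'}\subset\Sy_{n+n'}$. For a set $E$ of homogeneous elements, $\mathcal I_R(E)$ denotes the smallest homogeneous right ideal that contains $E$ and whose graded pieces are left ideals in the group algebras. The following was proved for fields of characteristic zero in \cite[Theorem~1.5]{Rai14}.

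\begin{theorem}\label{thm:ideal}
Let $T$ be a Young tableau of shape $\lambda$ with a subtableau $S$ whose set of entries is $[k]$. Let $\mathcal S$ be the set of Young tableaux $S'$ with entries $[k]$ and shape contained in $\lambda$, such that $\col_{S'}(b)\leq\col_S(b)$ for all $b\in[k]$. If $k!$ is invertible in $R$, then
\begin{equation}\label{eq:ideal}
\mfc(T)\in\mathcal I_R(\mfc(S'):S'\in\mathcal S).
\end{equation}
Conversely, if $k$ is fixed and \eqref{eq:ideal} holds for all such $T$ and $S$, then $k!$ is invertible in $R$.
\end{theorem}

Section~\ref{sec:prelim} collects the facts that we need about Jucys--Murphy elements and straightening. In Section~\ref{sec:ideals} we derive Theorem~\ref{thm:ideal} from Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:formula} in Section~\ref{sec:proofformula}, and deduce Theorems~\ref{thm:main} and~\ref{thm:arbitrary} from it in Section~\ref{sec:proofmain}.

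\section{Preliminaries}\label{sec:prelim}

Permutations are composed from right to left. For $A\subset[n]$ we regard $\Sy_A$ as a subgroup of $\Sy_n$, and $\QQ[\Sy_n]$ as a right $\Sy_A$-module. We write $[\nu]$ for the irreducible module indexed by the partition $\nu$, and $\nu'$ for the conjugate partition.

A \defi{Young tableau} $U$ of shape $\nu$ with set of entries $A$ is a bijection from the diagram of $\nu$ to $A$. Its \defi{subtableaux} are its restrictions to smaller Young diagrams. If $b=U(i,j)$, we write $\col_U(b)=j$ and $\ct_U(b)=j-i$. The \defi{reading order} of $U$ lists the columns from left to right, each from top to bottom. With $\mathcal R_U$ and $\mathcal C_U$ the row and column subgroups, we set
\[
\mfa(U)=\sum_{\sigma\in\mathcal R_U}\sigma,\qquad \mfb(U)=\sum_{\tau\in\mathcal C_U}\sgn(\tau)\cdot\tau,\qquad \mfc(U)=\mfa(U)\cdot\mfb(U).
\]
The right ideal $\mfc(U)\cdot\QQ[\Sy_A]$ is a copy of $[\nu]$, and we have \cite[Lecture~4]{FH}
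\begin{equation}\label{eq:idem}
\mfc(U)^2=\alpha_\nu\cdot\mfc(U),\qquad \mfc(\sigma U)=\sigma\cdot\mfc(U)\cdot\sigma^{-1}.
\end{equation}

\subsection{Jucys--Murphy elements}
An element $x\in\QQ[\Sy_n]$ is \defi{alternating} in a set $N$ if $x\cdot\pi=\sgn(\pi)\cdot x$ for all $\pi\in\Sy_N$. We say that $x$ is \defi{adapted} to $U$ if it is alternating in every column of $U$, and
\[
x\cdot\sum_{c\in C}(b,c)=x
\]
whenever $C$ is a column of $U$ and $b$ is an entry of $U$ to the right of $C$. By the Garnir relations, $\mfc(U)$ is adapted to $U$ (see \cite[(2.4)]{Rai14}). An element adapted to $U$ is also adapted to any tableau formed by consecutive columns of $U$.

For a totally ordered set $A$, the \defi{Jucys--Murphy elements} are $J_b=\sum_{c<b}(c,b)$, for $b\in A$. We use the following classical facts \cite{Juc74,Mur81}. The module $[\nu]$ has a basis indexed by the standard tableaux $Q$ of shape $\nu$, on which $J_b$ acts by the scalar $\ct_Q(b)$. A standard tableau is determined by these scalars. The polynomial
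\[
Z_A(z)=\prod_{b\in A}(z+J_b)
\]
has central coefficients in $\QQ[\Sy_A]$ and does not depend on the order of $A$. It acts on $[\nu]$ by $f_\nu(z)=\prod_{(i,j)\in\nu}(z+j-i)$.

If $A$ is given the reading order of $U$, then every $x$ adapted to $U$ satisfies
\begin{equation}\label{eq:eigen}
x\cdot J_b=\ct_U(b)\cdot x\qquad\text{for all }b\in A.
\end{equation}
Indeed, each column to the left of $b$ contributes $x$, and each entry above $b$ contributes $-x$.

\begin{lemma}\label{lem:eigen}
Let $U$ have shape $\nu$. If $x\in\QQ[\Sy_n]$ satisfies \eqref{eq:eigen}, then $x$ lies in the $[\nu]$-isotypic component for $\Sy_A$, and $x\cdot\mfc(U)=\alpha_\nu\cdot x$.
\end{lemma}

\begin{proof}
The tableau $U$ is standard for its reading order. The solutions of \eqref{eq:eigen} therefore form a line in $[\nu]$, and there is no non-zero solution in any other irreducible module. In the model $\mfc(U)\cdot\QQ[\Sy_A]$ of $[\nu]$, this line is spanned by $\mfc(U)$, so $\mfc(U)$ acts on it by $\alpha_\nu$. The lemma follows by decomposing $\QQ[\Sy_n]$ into irreducible $\Sy_A$-modules.
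\end{proof}

\subsection{Words and straightening}
Fix $T$ of shape $\lambda$ with entries $[n]$. A \defi{word} is a function $u:[n]\to\ZZ_{>0}$ that takes each value $j$ exactly $\lambda'_j$ times. Every word has the form $u=\col_T\circ\,\sigma$, with $\sigma$ unique up to left multiplication by $\mathcal C_T$. The element
\[
e_u=\sgn(\sigma)\cdot\mfc(T)\cdot\sigma
\]
thus depends only on $u$, and $e_u\cdot\pi=\sgn(\pi)\cdot e_{u\circ\pi}$ for $\pi\in\Sy_n$. If $T'$ is a tableau with $\col_{T'}=u$, then \eqref{eq:idem} gives
\begin{equation}\label{eq:transport}
e_u=\sgn(\sigma)\cdot\sigma\cdot\mfc(T'),\qquad\text{where }\sigma T'=T.
\end{equation}

Fix a total order on $[n]$, and use it to order the words lexicographically. Let $T[u]$ be the tableau whose $j$-th column lists $u^{-1}(j)$ in increasing order. We call $u$ \defi{standard} if the rows of $T[u]$ increase. When the sums over the cosets $\mathcal R_T\sigma$ are identified with tabloids, $e_u$ is the polytabloid of $T[u]$ up to sign. We can therefore quote the following from \cite[Sections~7 and~8]{Jam78}.
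\begin{enumerate}
\item[(G)] If $X\subset u^{-1}(j)$, $Y\subset u^{-1}(j+1)$ and $|X|+|Y|>\lambda'_j$, then $\sum e_{u'}=0$, where $u'$ runs over the distinct words $u\circ\pi$ with $\pi\in\Sy_{X\cup Y}$.
\item[(B)] The $e_u$ with $u$ standard are linearly independent. If a rational combination of them lies in $\ZZ[\Sy_n]$, then its coefficients are integers.
\end{enumerate}
Note that with our normalization of $e_u$, all the coefficients in (G) are $+1$.

For weakly increasing functions $\ul u,\ol u:[n]\to\ZZ_{>0}\cup\{\infty\}$, let $\WW(\ul u,\ol u)$ be the set of words $u$ with $\ul u(a)\leq u(a)\leq\ol u(a)$ for all $a$.

\begin{lemma}\label{lem:straighten}
To each non-standard $u\in\WW(\ul u,\ol u)$ one can associate a set $G(u)\subset\WW(\ul u,\ol u)$, whose lexicographically largest element is $u$, such that $\sum_{u'\in G(u)}e_{u'}=0$.
\end{lemma}

\begin{proof}
Choose $(i,j)$ with $T[u](i,j)>T[u](i,j+1)$. Let $X$ consist of the entries of column $j$ of $T[u]$ in rows $\geq i$, and $Y$ of the entries of column $j+1$ in rows $\leq i$. Let $G(u)$ be the set of words in the relation (G) for $X$ and $Y$.

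Every element of $Y$ is smaller than every element of $X$. So if $u'\in G(u)$ differs from $u$, the first difference occurs in $Y$, where the value drops from $j+1$ to $j$. Moreover, for $a\in X$ and $b\in Y$ we have $\ul u(b)\leq\ul u(a)\leq j$ and $j+1\leq\ol u(b)\leq\ol u(a)$. Both values $j$ and $j+1$ are therefore allowed at every element of $X\cup Y$.
\end{proof}

\subsection{Common divisors}
For $S$ of shape $\mu$, let $g_\mu$ be the greatest common divisor of the coefficients of $\mfb(S)\cdot\mfa(S)\cdot\mfb(S)$. These coefficients are the inner products of the polytabloid of $S$ with its translates. So $g_\mu$ is the greatest common divisor of the entries of the Gram matrix of the Specht module, considered in \cite[Section~10]{Jam78}.

\begin{lemma}\label{lem:gram}
If $S$ is a subtableau of $T$, then $g_\mu$ divides $g(T;S)$. The two are equal if $\lambda'_j-\lambda'_{j+1}\geq\mu'_j$ for all $j$.
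\end{lemma}

\begin{proof}
Since $\mathcal C_S\subset\mathcal C_T$, we have $\mfc(T)\in\ZZ[\Sy_n]\cdot\mfb(S)$. This gives the divisibility.

Under the extra hypothesis, there is $\tau\in\mathcal C_T$ such that every entry of $S$ is at the end of a row of $T^*=\tau T$. As $\mfc(T^*)=\pm\tau\cdot\mfc(T)$, we may compute $g(T;S)$ from $\mfc(T^*)\cdot\mfc(S)$. Let $A$ be the set of entries of $S$, and suppose that $\pi=\rho\gamma\in\Sy_A$, with $\rho\in\mathcal R_{T^*}$ and $\gamma\in\mathcal C_{T^*}$. For $b\in A$, the entry $\pi(b)$ is at the end of the row containing $\gamma(b)$, so it is weakly to the right of $b$. Since $\pi$ permutes $A$, it must preserve columns. Thus $\rho=\one$ and $\pi=\gamma\in\mathcal C_S$.

The part of $\mfc(T^*)$ supported on $\Sy_A$ is therefore $\mfb(S)$, and the part of $\mfc(T^*)\cdot\mfc(S)$ supported on $\Sy_A$ is $\mfb(S)\cdot\mfc(S)$. It follows that $g(T;S)$ divides $g_\mu$.
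\end{proof}

\section{Ideals in the generic tensor algebra}\label{sec:ideals}

We begin by restating Theorem~\ref{thm:main} in terms of words. Let $T'$ be a tableau of shape $\lambda$ with $\col_{T'}=u$, and let $S'$ be a subtableau of $T'$ of shape $\delta$. By \eqref{eq:transport}, the theorem applied to $T'$ and $S'$ gives
\begin{equation}\label{eq:wordform}
e_u\cdot\mfc(S')=\alpha_\delta\cdot e_u+\sum_{u'}n_{u'}\cdot e_{u'},\qquad n_{u'}\in\ZZ_{\geq 0}.
\end{equation}
Here each $u'$ satisfies $u'\leq u$ on the entries of $S'$, with at least one strict inequality, and $u'\geq u$ on the other entries.

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
The degree $n$ piece of the ideal in \eqref{eq:ideal} is the left ideal $I\subset R[\Sy_n]$ generated by the $\mfc(S')$ with $S'\in\mathcal S$.

Suppose that $k!$ is invertible. Order $[n]$ by listing first the entries of $S$ in reading order, and then the others. Let $\WW=\WW(1,\ol u)$, where $\ol u=\col_S$ on $[k]$ and $\ol u=\infty$ elsewhere. We show by lexicographic induction that $e_u\in I$ for all $u\in\WW$. The case $u=\col_T$ is \eqref{eq:ideal}.

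If $u$ is not standard, apply Lemma~\ref{lem:straighten} and the induction hypothesis. If $u$ is standard, then the entries $[k]$ form a subtableau $S'$ of $T[u]$, and $S'\in\mathcal S$. The left side of \eqref{eq:wordform} lies in $I$, and the words $u'$ on the right lie in $\WW$ and are smaller than $u$. Hence $\alpha_\delta\cdot e_u\in I$. Since $\alpha_\delta$ divides $k!$, we get $e_u\in I$.

For the converse, take $\lambda=(k,k-1,\dots,1)$ and let $S$ be the first row of $T$, so that $\mfc(S)=\sum_{\pi\in\Sy_k}\pi$. For $S'\in\mathcal S$, the product $\mfc(S')\cdot\mfc(S)$ is $k!\cdot\mfc(S)$ if $S'$ has one row, and is zero otherwise. So \eqref{eq:ideal} implies $\mfc(T)\cdot\mfc(S)\in k!\cdot R[\Sy_n]$. By Lemma~\ref{lem:gram} we have $g(T;S)=g_{(k)}=1$, and therefore $1\in k!\cdot R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:proofformula}

The plan is to show that $\Phi_v$ acts like a product of linear factors, one for each entry of $S$ to the right of column $v$, and that this product has the effect of removing $N_v$ from the tableau.

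We start with two lemmas about such products. Let $U$ be a tableau of shape $\nu$ with set of entries $D$, and let $N\subset[n]$ be disjoint from $D$. For $b\in D$ and $I\subset D$, set
\[
y_b=\sum_{a\in N}(a,b),\qquad M(I)=M_{|I|}(N,I)=\sum_{\iota:I\hookrightarrow N}\tau_\iota,\qquad\text{where }\tau_\iota=\prod_{c\in I}(\iota(c),c).
\]
Products indexed by the entries of a tableau are always taken in reading order, from left to right.

\begin{lemma}\label{lem:expand}
If $x$ is adapted to $U$, then
\[
x\cdot\prod_{b\in D}(z+\ct_U(b)-y_b)=\sum_{I\subset D}(-1)^{|I|}\cdot x\cdot Z_{D\setminus I}(z)\cdot M(I).
\]
\end{lemma}

\begin{proof}
For an initial segment $A$ of $D$, let $\Gamma_A=\sum_{I\subset A}(-1)^{|I|}Z_{A\setminus I}(z)M(I)$. Let $b$ be the entry following $A$. For $I\subset A$, write $K=\sum_{c\in I}(c,b)$. This element commutes with $Z_{A\setminus I}(z)$, and we have
\begin{align*}
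(z+J_b)\cdot Z_{A\setminus I}(z)&=Z_{(A\cup\{b\})\setminus I}(z)+K\cdot Z_{A\setminus I}(z),\\
M(I)\cdot y_b&=M(I\cup\{b\})+K\cdot M(I).
\end{align*}
The second identity holds because $\tau_\iota\cdot(\iota(c),b)=(c,b)\cdot\tau_\iota$. The terms involving $K$ cancel in $(z+J_b)\Gamma_A-\Gamma_Ay_b$, and what remains is $\Gamma_{A\cup\{b\}}$. By \eqref{eq:eigen},
\[
x\cdot\Gamma_{A\cup\{b\}}=x\cdot\Gamma_A\cdot(z+\ct_U(b)-y_b),
\]
and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:poles}
Suppose that $x$ is adapted to $U$ and alternating in $N$, and let
\[
F(z)=x\cdot\prod_{b\in D}\left(1-\frac{y_b}{z+\ct_U(b)}\right).
\]
\begin{enumerate}
\item[(a)] The product $F(z)\cdot\prod_{i=1}^{\nu'_1}(z+\nu_i-i)$ is a polynomial in $z$.
\item[(b)] If $U$ is a rectangle with $h$ rows and $l$ columns, then
\[
F(z)=\sum_{s=0}^h\frac{(-1)^s}{(z+l-h)_s}\cdot x\cdot M_s(N,D).
\]
\end{enumerate}
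\end{lemma}

\begin{proof}
For $I\subset D$, let $p_I=\frac1{|I|!}\sum_{\pi\in\Sy_I}\sgn(\pi)\pi$. We first show that every $x'$ alternating in $N$ satisfies
\begin{equation}\label{eq:insert}
x'\cdot M(I)=x'\cdot p_I\cdot M(I).
\end{equation}
For $\pi\in\Sy_I$, the conjugate $\pi_\iota=\tau_\iota\pi\tau_\iota$ lies in $\Sy_N$, and $\pi\tau_\iota=\pi_\iota\tau_{\iota\circ\pi^{-1}}$. Hence $x'\pi\tau_\iota=\sgn(\pi)\,x'\tau_{\iota\circ\pi^{-1}}$. Summing over $\iota$ and averaging over $\pi$ gives \eqref{eq:insert}.

By Lemma~\ref{lem:eigen}, $x$ is $[\nu]$-isotypic for $\Sy_D$. By Pieri's rule, we can write $x\cdot p_I=\sum_\rho x_{I,\rho}$, where $x_{I,\rho}$ is $[\rho]$-isotypic for $\Sy_{D\setminus I}$, and $\nu/\rho$ consists of $|I|$ boxes in distinct rows. The coefficients of $Z_{D\setminus I}(z)$ commute with $\Sy_I$ and $\Sy_N$. So Lemma~\ref{lem:expand} and \eqref{eq:insert} give
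\[
F(z)=\sum_{I\subset D}(-1)^{|I|}\sum_\rho\frac{f_\rho(z)}{f_\nu(z)}\cdot x_{I,\rho}\cdot M(I).
\]
Now $f_\nu/f_\rho$ is the product of the factors $z+\nu_i-i$ over the rows $i$ that meet $\nu/\rho$. This proves (a).

For a rectangle, there is no $\rho$ if $|I|>h$. If $|I|=s\leq h$ there is exactly one, and it has $f_\nu/f_\rho=(z+l-h)_s$. In that case $x_{I,\rho}\cdot M(I)=x\cdot M(I)$ by \eqref{eq:insert}. Summing over $I$ proves (b).
\end{proof}

We now fix a column $v$, take $N=N_v$, and use the notation of \eqref{eq:weights}. Let $U_i$ be the tableau formed by the blocks $B_i,\dots,B_m$. For an entry $b$ of $U_1$, set
\[
\zeta_b=\ct_S(b)+\mu'_v-v+1.
\]
This is a positive integer. If $b$ is the last entry in row $t$ of $S$, then $\zeta_b$ is the length of the hook of $\mu$ centered at $(t,v)$. On any tableau $U$ formed by consecutive blocks, $\zeta_b$ differs from $\ct_U(b)$ by a constant, so Lemma~\ref{lem:poles} applies after a shift of $z$. Define
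\[
\Psi_i(z)=\prod_{b\in U_i}\left(1-\frac{y_b}{z+\zeta_b}\right),\qquad H_i(z)=\prod_{j=i}^m(z+r_j)_{d_j},
\]
\[
\Theta_i(z)=\sum_{s_i,\dots,s_m}(-1)^{s_i+\dots+s_m}\cdot P_i(z)\cdot M_{s_i}(N,B_i)\cdots M_{s_m}(N,B_m).
\]
Here $0\leq s_j\leq h_j$, and we use the fact that $P_i$ depends only on $s_i,\dots,s_m$. Thus $\Phi_v=(\mu'_v-h_1)!\cdot\Theta_1(0)$.

\begin{lemma}\label{lem:truncate}
If $x$ is adapted to $U_i$ and alternating in $N$, then
\[
H_i(z)\cdot x\cdot\Psi_i(z)=x\cdot\Theta_i(z).
\]
\end{lemma}

\begin{proof}
We use descending induction on $i$, the case $i=m+1$ being trivial. The lower right entry $b$ of $B_i$ has $\zeta_b=r_i$. So Lemma~\ref{lem:poles}(b), applied to $B_i$, gives
\[
x\cdot\Psi_i(z)=\sum_{s=0}^{h_i}\frac{(-1)^s}{(z+r_i)_s}\cdot x\cdot M_s(N,B_i)\cdot\Psi_{i+1}(z).
\]
The element $M_s(N,B_i)$ commutes with the permutations of $N$ and with those of the entries of $U_{i+1}$. Hence $x\cdot M_s(N,B_i)$ is alternating in $N$ and adapted to $U_{i+1}$. By induction,
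\[
H_i(z)\cdot x\cdot\Psi_i(z)=\sum_{s=0}^{h_i}(-1)^s\,\frac{(z+r_i)_{d_i}}{(z+r_i)_s}\cdot x\cdot M_s(N,B_i)\cdot\Theta_{i+1}(z).
\]
By Remark~\ref{rem:onebox}, $H_i(z)$ is the product of the factors $z+\zeta_b$ over the last entries $b$ of the rows of $U_i$. The left side is therefore a polynomial, by Lemma~\ref{lem:poles}(a). Taking polynomial parts is a $\QQ$-linear operation. It leaves the left side unchanged, and by \eqref{eq:weights} it turns the right side into $x\cdot\Theta_i(z)$.
\end{proof}

For $0\leq v\leq\lambda_1$, let $T_v$ be the subtableau of $T$ consisting of $S$ and the first $v$ columns of $T$. Thus $T_0=S$ and $T_{\lambda_1}=T$, and $T_{v-1}$ is obtained from $T_v$ by removing $N_v$.

\begin{lemma}\label{lem:remove}
We have $\mfc(T_v)\cdot\Phi_v\in\QQ[\Sy_n]\cdot\mfc(T_{v-1})$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_p$ be the entries of $U_1$ in reading order, and let
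\[
x_0=\mfc(T_v),\qquad x_t=x_{t-1}\cdot(\zeta_{b_t}-y_{b_t})\quad\text{for }1\leq t\leq p.
\]
The element $x_0$ is adapted to $U_1$ and alternating in $N$. By Lemma~\ref{lem:truncate} at $z=0$, the product $\mfc(T_v)\cdot\Phi_v$ is a scalar multiple of $x_p$. By Lemma~\ref{lem:eigen}, it suffices to show that $x_p$ satisfies \eqref{eq:eigen} for $T_{v-1}$.

We write $J_c$ for the Jucys--Murphy elements of the reading order of $T_{v-1}$, and $\ct$ for $\ct_T$. Let $A_0$ be the set of entries in the first $v$ columns of $T_{v-1}$, and $A_t=A_0\cup\{b_1,\dots,b_t\}$. For $a\in N$, let $K_t(a)=\sum_{c\in A_t}(c,a)$. Put $\gamma=v-1-\mu'_v$. We prove by induction on $t$ that
\begin{enumerate}
\item[(i)] $x_t\cdot J_c=\ct(c)\cdot x_t$ for $c\in A_t$;
\item[(ii)] $x_t\cdot K_t(a)=\gamma\cdot x_t$ for $a\in N$;
\item[(iii)] $x_t\cdot(J_{b_i}+y_{b_i})=\ct(b_i)\cdot x_t$ for $i>t$.
\end{enumerate}
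For $t=0$, all three hold because $x_0$ is adapted to $T_v$. For $t=p$, statement (i) is what we want.

Assume (i)--(iii) for some $t<p$. Write $b=b_{t+1}$, $y=y_b$, $\kappa=\ct(b)$ and $\zeta=\zeta_b=\kappa-\gamma$. The element $y$ commutes with $J_c$ for $c\in A_t$, and with $J_{b_i}+y_{b_i}$ for $i>t+1$. So the only statements left to check for $t+1$ are (i) with $c=b$, and (ii).

By (iii) we have $x_tJ_b=x_t(\kappa-y)$. Since $(a,b)J_b=K_t(a)(a,b)$, statement (ii) gives $x_tyJ_b=\gamma x_ty$. Therefore
\[
x_{t+1}J_b=x_t(\zeta\kappa-\zeta y-\gamma y)=\kappa\cdot x_{t+1}.
\]
Next, $K_t(a)$ commutes with $(a',b)$ for $a'\in N\setminus\{a\}$, while $(a,b)K_t(a)=J_b(a,b)$. Hence
\[
x_tyK_t(a)=x_t\big(\gamma\,(y-(a,b))+(\kappa-y)(a,b)\big)=\gamma x_ty+x_{t+1}(a,b).
\]
It follows that $x_{t+1}K_t(a)=\gamma x_{t+1}-x_{t+1}(a,b)$. This is (ii) for $t+1$, since $K_{t+1}(a)=K_t(a)+(a,b)$.
\end{proof}

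It remains to control the weights and the support.

\begin{lemma}\label{lem:positive}
Each $P_i$ has non-negative integer coefficients.
\end{lemma}

\begin{proof}
For an integer $p\geq 1$, let $\PP_p$ be the set of non-negative integer combinations of products $(z+\eta_1)\cdots(z+\eta_q)$, where $q\geq 0$ and $p\leq\eta_1<\dots<\eta_q$ are integers. By telescoping,
\[
\prod_{j=1}^q(z+\eta_j)=\prod_{j=1}^q(\eta_j-p)+(z+p)\cdot\sum_{j=1}^q\ \prod_{t<j}(\eta_t-p)\prod_{t>j}(z+\eta_t).
\]
The factors $z+\eta_t$ in the last sum have $t\geq 2$, and so $\eta_t\geq p+1$. Thus
\begin{equation}\label{eq:divide}
P\in\PP_p\quad\Longrightarrow\quad\lfloor P/(z+p)\rfloor\in\PP_{p+1}.
\end{equation}

We show by descending induction that $P_i\in\PP_{r_i}$. We have $P_{i+1}\in\PP_{r_i+d_i}$. This is clear for $i=m$, and for $i<m$ it follows from the induction hypothesis, as $r_{i+1}>r_i+d_i$.

If $s_i\leq d_i$, then $P_i$ is obtained by multiplying $P_{i+1}$ by the factors $z+\eta$ with $r_i+s_i\leq\eta<r_i+d_i$. So $P_i\in\PP_{r_i}$. If $s_i>d_i$, then $P_i$ is obtained from $P_{i+1}$ by dividing successively by $z+p$, for $p=r_i+d_i,\dots,r_i+s_i-1$, and discarding the remainder each time. By \eqref{eq:divide}, $P_i\in\PP_{r_i+s_i}\subset\PP_{r_i}$.
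\end{proof}

\begin{lemma}\label{lem:support}
For each $v$, let $\sigma_v$ be a permutation occurring in one of the products $M_{s_1}(N_v,B_1)\cdots M_{s_m}(N_v,B_m)$. Then $\sigma=\sigma_{\lambda_1}\cdots\sigma_1$ lies in $L^+(T;S)$. Moreover, $\sigma=\one$ only if $\ul s=\ul 0$ for every $v$.
\end{lemma}

\begin{proof}
Group the transpositions making up $\sigma_v$ according to the element of $N_v$ that they contain. This writes $\sigma_v$ as a product of disjoint cycles
\[
(a,b_1)(a,b_2)\cdots(a,b_q)=(a,b_q,\dots,b_1),
\]
where $a\in N_v$, the $b_j$ are entries of $S$, and $v<\col_T(b_1)<\dots<\col_T(b_q)$.

Follow an entry of $S$ under $\sigma_1,\sigma_2,\dots$ in turn. As long as it stays in $S$, each step fixes it or moves it strictly to the left. If it leaves $S$ at step $v$, then it lands in $N_v$ and is fixed from then on.

An entry $a\in N_v$ is fixed by $\sigma_1,\dots,\sigma_{v-1}$. If it is fixed by $\sigma_v$, then it is fixed by $\sigma$. Otherwise $\sigma_v(a)$ lies to the right of column $v$. So does $\sigma(a)$, because the later factors only permute entries to the right of column $v$. Both assertions follow.
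\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The weights are non-negative integers by Lemma~\ref{lem:positive}. Write $\Phi_{\lambda_1}\cdots\Phi_1=\sum_\sigma m_\sigma\sigma$. The sign attached to each permutation in \eqref{eq:Phi} is its signature, so $\sgn(\sigma)\cdot m_\sigma\in\ZZ_{\geq 0}$. By Lemma~\ref{lem:support} and Remark~\ref{rem:onebox}, the $m_\sigma$ vanish outside $L^+(T;S)$, and $m_\one=\prod_vw_v(\ul 0)=\alpha_\mu$.

Let $Y=\mfc(T)\cdot\Phi_{\lambda_1}\cdots\Phi_1$. Applying Lemma~\ref{lem:remove} for $v=\lambda_1,\dots,1$ in turn, we get $Y\in\QQ[\Sy_n]\cdot\mfc(S)$. By \eqref{eq:idem},
\begin{equation}\label{eq:Y}
Y\cdot\mfc(S)=\alpha_\mu\cdot Y.
\end{equation}

Now let $\sigma\in L^+(T;S)$ with $\sigma\neq\one$, and put $u=\col_T\circ\,\sigma$. We have $1\leq u(S(i,j))\leq j$ for all $(i,j)$, and the second inequality is strict at least once. Hence $u$ takes the same value at two entries in some row of $S$. Their transposition negates $e_u$ and fixes $\mfa(S)$, so $\mfc(T)\cdot\sigma\cdot\mfc(S)=0$. Only $\sigma=\one$ therefore contributes to $Y\cdot\mfc(S)$, which gives $Y\cdot\mfc(S)=\alpha_\mu\cdot\mfc(T)\cdot\mfc(S)$. Comparing with \eqref{eq:Y} proves \eqref{eq:formula}.
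\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:arbitrary}}\label{sec:proofmain}

Straightening an expansion removes its denominators, but it may destroy its signs. Since the relations (G) have positive coefficients, the signs can be restored by rounding up.

\begin{proposition}\label{prop:round}
Let $\WW=\WW(\ul u,\ol u)$. Suppose that $f=\sum_{u\in\WW}q_u\cdot e_u$ lies in $\ZZ[\Sy_n]$, where $q_u\in\QQ$. Then there are integers $n_u\geq q_u$ such that $f=\sum_{u\in\WW}n_u\cdot e_u$. If the lexicographically largest word $u_0$ of $\WW$ is standard, then we can take $n_{u_0}=q_{u_0}$.
\end{proposition}

\begin{proof}
For $u\in\WW$ non-standard, let $\chi_u\in\ZZ^{\WW}$ be the indicator vector of the set $G(u)$ from Lemma~\ref{lem:straighten}. It lies in the kernel of the map $\QQ^{\WW}\to\QQ[\Sy_n]$ that sends $(q_u)$ to $\sum q_ue_u$. Eliminating the non-standard words in decreasing order, we can write
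\[
q=q^{\mathrm{st}}+\sum_{u\text{ non-standard}}t_u\cdot\chi_u,\qquad t_u\in\QQ,
\]
with $q^{\mathrm{st}}$ supported on the standard words of $\WW$. The vector $q^{\mathrm{st}}$ maps to $f$, so it is integral by (B). The vector
\[
(n_u)_{u\in\WW}=q^{\mathrm{st}}+\sum_{u\text{ non-standard}}\lceil t_u\rceil\cdot\chi_u
\]
is then integral and maps to $f$. Each of its coordinates is at least the corresponding coordinate of $q$. If $u_0$ is standard, then it belongs to no $G(u)$, so $n_{u_0}=q^{\mathrm{st}}_{u_0}=q_{u_0}$.
\end{proof}

In both of the remaining proofs, $A$ denotes the set of entries of $S$. We order $[n]$ by listing first $A$, in the reading order of $S$, and then the other entries, in the reading order of $T$. The functions
\[
\ul u(a)=\begin{cases}1&a\in A,\\ \col_T(a)&a\notin A,\end{cases}\qquad
\ol u(a)=\begin{cases}\col_S(a)&a\in A,\\ \infty&a\notin A\end{cases}
\]
are weakly increasing for this order. We set $\WW=\WW(\ul u,\ol u)$.

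\begin{proof}[Proof of Theorem~\ref{thm:main}]
The word $u_0=\col_T$ lies in $\WW$, and it is standard because $T[u_0]=T$. Let $u\in\WW$. Then $u\leq u_0$ on $A$. If $u=u_0$ on $A$, then $u\geq u_0$ everywhere, and so $u=u_0$, since the values of any two words have the same sum. Thus $u_0$ is the lexicographically largest word of $\WW$.

By Theorem~\ref{thm:formula}, $\mfc(T)\cdot\mfc(S)$ is a non-negative combination of the $e_u$ with $u\in\WW$, in which $e_{u_0}$ has coefficient $\alpha_\mu$. Straightening does not change this coefficient, so the product is non-zero by (B). Let $g=g(T;S)$. Proposition~\ref{prop:round}, applied to $f=\mfc(T)\cdot\mfc(S)/g$, gives
\[
\mfc(T)\cdot\mfc(S)=\sum_{u\in\WW}g\,n_u\cdot e_u,\qquad n_u\in\ZZ_{\geq 0},\qquad g\,n_{u_0}=\alpha_\mu.
\]
For each $u\in\WW$, choose $\sigma_u$ with $u=\col_T\circ\,\sigma_u$ that fixes every $a$ with $u(a)=\col_T(a)$. The $\sigma_u$ are distinct elements of $L^+(T;S)$, and $\sigma_{u_0}=\one$. We take $m_{\sigma_u}=\sgn(\sigma_u)\cdot g\,n_u$, and $m_\sigma=0$ for all other $\sigma$.
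\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
We may assume that the product is non-zero. It suffices to show that $\mfc(T)\cdot\mfc(S)$ lies in the $\QQ$-span of the $e_u$ with $u\in\WW$, since Proposition~\ref{prop:round} then applies to $\mfc(T)\cdot\mfc(S)/g(T;S)$.

Let $V$ be a $\QQ$-vector space with basis $\epsilon_1,\dots,\epsilon_n$. For any function $u:[n]\to[n]$, write $\epsilon_u=\bigotimes_a\epsilon_{u(a)}\in V^{\otimes n}$. Let $\Sy_n$ act on the right by $\epsilon_u\cdot\pi=\sgn(\pi)\cdot\epsilon_{u\circ\pi}$. Define an equivariant map $\phi:V^{\otimes n}\to\QQ[\Sy_n]$ by $\phi(\epsilon_u)=e_u$ if $u$ is a word, and $\phi(\epsilon_u)=0$ otherwise. Let $F_j\in\mathfrak{gl}(V)$ send $\epsilon_j$ to $\epsilon_{j+1}$ and kill the other basis vectors. The relations (G) with $X=u^{-1}(j)$ and $|Y|=1$ say that $\phi\circ F_j=0$. Writing $V^{\otimes n}=V^{\otimes A}\otimes V^{\otimes([n]\setminus A)}$, we obtain
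\begin{equation}\label{eq:transfer}
\phi(F_j\xi\otimes\eta)=-\phi(\xi\otimes F_j\eta).
\end{equation}

Let $\mu$ be the shape of $S$. By Weyl's construction \cite[Lectures~6 and~15]{FH}, and because of the sign twist, $V^{\otimes A}\cdot\mfc(S)$ is an irreducible $\mathfrak{gl}(V)$-module of highest weight $\mu'$. The vector $\xi_0=\epsilon_{\col_S}\cdot\mfc(S)$ has weight $\mu'$. It is non-zero, as the coefficient of $\epsilon_{\col_S}$ in it is $|\mathcal C_S|$. So this module is spanned by the vectors $F_{j_1}\cdots F_{j_t}\xi_0$.

Write $\epsilon_{\col_T}=\xi\otimes\eta$, where $\xi$ and $\eta$ are the factors indexed by $A$ and its complement. Then $\mfc(T)\cdot\mfc(S)=\phi(\xi\mfc(S)\otimes\eta)$. By \eqref{eq:transfer}, this is a linear combination of elements $\phi(\xi_0\otimes F_{j_t}\cdots F_{j_1}\eta)$. It is therefore a linear combination of products $e_u\cdot\mfc(S)$, where $u$ is a word with $u=\col_S$ on $A$ and $u\geq\col_T$ outside $A$. For each such $u$, there is a tableau $T'$ with $\col_{T'}=u$ that contains $S$ as a subtableau. By \eqref{eq:wordform}, $e_u\cdot\mfc(S)$ is a combination of elements $e_{u'}$ with $u'\in\WW$, as required.
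\end{proof}

\end{document}
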